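\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\g{\mathfrak g}
\newcommand\ft{\mathfrak t}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\cI{\mathcal I}
\newcommand\cN{\mathcal N}
\newcommand\lt{\langle t\rangle}
\newcommand\git{/\!\!/}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\diag{diag}
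\DeclareMathOperator\Mat{Mat}

\title{Multiplicative deformations \\ of affine Hamiltonian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every smooth affine Hamiltonian variety for a connected complex reductive group is the additive limit of an algebraic family of quasi-Hamiltonian varieties, provided that the invariant form on the Lie algebra is rational. For symplectic representations we determine exactly which invariant forms allow such a family. We also construct an algebraic restriction of quasi-Hamiltonian varieties to reductive subgroups.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The subject of this paper is the existence of algebraic group-valued moment maps. Throughout, $G$ is a connected reductive group over $\C$, and $b$ is a non-degenerate invariant symmetric bilinear form on its Lie algebra $\g$.

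\subsection*{Motivation: multiplicative analogues}

The quasi-Hamiltonian spaces of Alekseev--Malkin--Meinrenken \cite{AMM} have moment maps with values in $G$ instead of $\g^*$. A number of Hamiltonian varieties are known to have an algebraic quasi-Hamiltonian counterpart, called their \emph{multiplicative analogue}:
\begin{center}
\begin{tabular}{l|l}
\textbf{Additive} & \textbf{Multiplicative}\\ \hline
coadjoint orbits & conjugacy classes \cite{AMM}\\
$T^*G$ & the double $G\times G$ \cite{AMM}\\
$T^*\Hom(E,E')$ & $\{(x,y):\det(1+xy)\neq0\}$ \cite{VdB1,VdB2,Ya}
\end{tabular}
\end{center}
The first two lines give the symplectic structure of character varieties. The third one, due to Van den Bergh, gives that of the multiplicative quiver varieties of \cite{CBS}. Further examples include Boalch's fission spaces \cite{Bo1,Bo2} and the reductions of B\u{a}libanu--Mayrand \cite{BM}. Arthamonov--Fairon \cite{AF} extend the quasi-Poisson brackets of quivers to orthogonal and symplectic groups. Alekseev--Krutov \cite{AK} show that a simple symplectic module $V$ with $\Hom_\g(\wedge^3V,S^3V)=0$ is quasi-Poisson for its constant bivector, with moment map $\exp\circ\mu$. Burelle--Maiza--Mayrand \cite{BMM} give a precise meaning to the word ``analogue'' by asking for a family that degenerates to the Hamiltonian space. They construct such families for doubles, conjugacy classes, and spaces obtained by fusion and reduction (see also \cite{Ma}).

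Each of these constructions uses special features of the action at hand. This leaves the general existence problem:
\begin{quote}
\textbf{Which Hamiltonian varieties have an algebraic multiplicative analogue?}
\end{quote}
We know of no earlier answer even for linear representations of $SL_2$. In the holomorphic category one can exponentiate the moment map \cite[\S3.3]{AMM}, but the result is usually transcendental. An arbitrary algebraic approximation $\Phi$ of $\exp\circ\mu$ does not work, since the pullback by $\Phi$ of the equivariant Cartan $3$-form must have an algebraic primitive. Nor can one simply restrict Van den Bergh's space to a subgroup of $GL(E)$, because group-valued moment maps do not restrict to subgroups, as is pointed out in \cite{Ya}.

\subsection*{Main results}

Let $(M,\sigma,\mu)$ be a smooth affine Hamiltonian $G$-variety, with $\mu$ viewed as a map to $\g$ by means of $b$. A \emph{multiplicative deformation} of $M$ is an algebraic family $(M_t,\omega_t,\Phi_t)$, quasi-Hamiltonian for $t\neq0$, whose total space is an invariant principal open neighbourhood of $M\times\{0\}$ in $M\times\mathbb A^1$, and such that
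\[
\Phi_t=1+t\mu+O(t^2)\,,\qquad \omega_t=t\sigma+O(t^2)\,.
\]
This is an algebraic form of the notion of \cite{BMM}. The varieties $M_t$ are affine open subsets of $M$, and they contain any given compact subset when $t$ is small. We call $b$ \emph{rational} if it takes rational values on the cocharacters of a maximal torus. Rational forms always exist. Rescaling $b$ does not affect the problem, so for a simple group rationality is no restriction.

\begin{ThmA}[see Theorem \ref{thm-main}]\label{thmA}
If $b$ is rational, every smooth affine Hamiltonian $G$-variety has a multiplicative deformation.
\end{ThmA}

This applies to all symplectic representations, to cotangent bundles of smooth affine $G$-varieties, and to the hyperspherical varieties of \cite{BZSV}. It is an existence statement: the deformation depends on choices, and we make no uniqueness claim.

\medskip

Some arithmetic condition on $b$ is needed, although none is needed in the holomorphic category. In the linear case we find the exact one. Let $\ft$ be the Lie algebra of a maximal torus $T$, and let $\ft_\Q$ be the rational span of the cocharacters. For $\chi\in\ft^*$, define $\chi^\sharp\in\ft$ by $b(\chi^\sharp,-)=\chi$.

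\begin{ThmA}[see Theorem \ref{thm-linear}]\label{thmB}
For any $b$ and any symplectic representation $V$ of $G$, the following are equivalent:
\begin{enumerate}
\item[(a)] $V$ has a multiplicative deformation;
\item[(b)] $V$ is the tangent representation at a fixed point of an algebraic quasi-Hamiltonian $G$-variety;
\item[(c)] for every weight $\chi$ of $V$, the vector $\chi^\sharp$ is a complex multiple of an element of $\ft_\Q$.
\end{enumerate}
\end{ThmA}

Thus multiplicative Higgs branches exist beyond the case of quivers, and near the origin they have the same singularity as the additive ones (Corollary \ref{cor-higgs}).

\medskip

Finally, restriction to subgroups becomes possible over an \'etale neighbourhood of $1\in G$ that does not depend on the space being restricted.

\begin{ThmA}[see Theorem \ref{thm-res}]\label{thmC}
Let $H\to G$ be a morphism of connected reductive groups, both equipped with rational forms. There are an $H$-equivariant \'etale neighbourhood $U\to G$ of $1$, an equivariant map $p:U\to H$ and an invariant $2$-form $\varpi$ on $U$, such that $(M\times_GU,\omega+\varpi,p)$ is a quasi-Hamiltonian $H$-variety for every quasi-Hamiltonian $G$-variety $(M,\omega,\Phi)$.
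\end{ThmA}

The proof of Theorem \ref{thmA} goes through algebraic $K$-theory. The obstruction for an equivariant matrix-valued map to be a moment map depends only on its class in $K_1$ of an algebra of covariants. From this point of view, Van den Bergh's space exists because $1+xy$ and $1+yx$ have the same class. We show that any additive moment map is a sum of commutators, up to terms whose multiplicative versions carry no obstruction. We then integrate this linear relation to a relation in $K_1$.

\subsection*{Description of the paper}

Section \ref{sec1} fixes conventions, defines the obstruction class, and gives three cases in which it vanishes.

\medskip

Section \ref{sec2} proves the integration theorem in $K_1$. It concerns arbitrary finite algebras and involves no symplectic geometry.

\medskip

Section \ref{sec3} produces the linear relation, by invariant theory and Hodge theory.

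\medskip

Section \ref{sec4} proves Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}.

\medskip

Section \ref{sec5} discusses examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Group-valued moment maps}\label{sec1}

\subsection{Equivariant forms}

Varieties, maps and forms are algebraic, and representations are finite dimensional. We constantly use that taking $G$-invariants is exact, and that modules of covariants on an affine $G$-variety are finite over the finitely generated ring of invariants.

Let $M$ be a smooth $G$-variety. For $\xi\in\g$, put $\xi_M(x)=\frac{d}{ds}|_{s=0}\exp(s\xi)x$, and let $\iota_\xi$ be the contraction with $\xi_M$. The Cartan complex is
\[
\Omega_G(M)=\big(\mathrm{Sym}(\g^*)\otimes\Omega(M)\big)^G\,,\qquad (d_G\alpha)(\xi)=d\alpha(\xi)-\iota_\xi\alpha(\xi)\,,
\]
with $\g^*$ in degree $2$. A \emph{Hamiltonian} structure is an invariant symplectic form $\sigma$ with an equivariant map $\mu:M\to\g$ such that $\iota_\xi\sigma=d\,b(\mu,\xi)$.

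Let $\theta$ and $\bar\theta$ be the left and right Maurer--Cartan forms. For the conjugation action of $G$ on itself, we have the closed equivariant $3$-form
\[
\eta_b(\xi)=\tfrac1{12}\,b(\theta,[\theta,\theta])+\tfrac12\,b(\theta+\bar\theta,\xi)\,.
\]
It is linear in $b$, and makes sense for degenerate forms too. Two equivariant maps $\Phi_1,\Phi_2:M\to G$ satisfy the Polyakov--Wiegmann identity, on which fusion is based \cite[\S6]{AMM}:
\begin{equation}\label{eq-PW}
(\Phi_1\Phi_2)^*\eta_b=\Phi_1^*\eta_b+\Phi_2^*\eta_b-\tfrac12\,d_G\,b(\Phi_1^*\theta,\Phi_2^*\bar\theta)\,.
\end{equation}

\begin{Def}[\cite{AMM}]
A \emph{quasi-Hamiltonian} structure on $M$ is a pair of an invariant $2$-form $\omega$ and an equivariant map $\Phi:M\to G$ such that
\[
d_G\omega=-\Phi^*\eta_b\qquad\text{and}\qquad\ker\omega_x=\{\xi_M(x):\Ad_{\Phi(x)}\xi=-\xi\}\quad\text{for all }x\in M\,.
\]
\end{Def}

The first equation contains the moment map condition
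\begin{equation}\label{eq-mom}
\iota_\xi\omega=\tfrac12\,b(\Phi^*\theta+\Phi^*\bar\theta,\xi)=\tfrac12\,b\big(\Phi^*\theta,(1+\Ad_{\Phi^{-1}})\xi\big)\,.
\end{equation}
This gives the inclusion $\supset$ in the second equation, which is therefore automatic when $\omega$ is non-degenerate.

\subsection{Families}

For a commutative ring $R$ and an $R$-module $Q$, we write
\[
R\lt=(1+tR[t])^{-1}R[t]\,,\qquad Q\lt=Q\otimes_RR\lt\,.
\]
The element $t$ lies in the Jacobson radical of $R\lt$, and $Q\lt$ embeds in $Q[[t]]$.

Let now $M$ be a smooth connected affine $G$-variety, with $A=\cO(M)$ and $R=A^G$. A \emph{family} of maps or forms on $M$ is an equivariant map, or an equivariant form relative to $\mathbb A^1$, defined on $\{f\neq0\}\subset M\times\mathbb A^1$ for some $f\in1+tR[t]$. We allow ourselves to shrink this set. Thus families of forms are the elements of $\Omega_G(M)\lt$, and $d_G$ acts on them with $dt=0$.

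\begin{Def}
A \emph{multiplicative deformation} of a Hamiltonian structure $(\sigma,\mu)$ on $M$ consists of a family $\Phi$ of maps to $G$ and a family $\omega$ of $2$-forms, defined on some $\{f\neq0\}$, such that
\begin{itemize}
\item $\Phi\equiv1+t\mu$ and $\omega\equiv t\sigma$ modulo $t^2$;
\item $(\omega_t,\Phi_t)$ is a quasi-Hamiltonian structure on $M_t=\{f(-,t)\neq0\}$ for each $t\neq0$.
\end{itemize}
A family $\Phi$ of maps to $G$ is \emph{exact} if $\Phi^*\eta_b\in d_G\big(\Omega^2(M)^G\lt\big)$.
\end{Def}

By \eqref{eq-PW}, products of exact families are exact. Exactness is also preserved by the substitutions $t\mapsto ct$, for $c\in\C$.

\begin{Lem}\label{lem-exact}
An exact family $\Phi\equiv1+t\mu \pmod{t^2}$ is the moment map of a multiplicative deformation of $(\sigma,\mu)$.
\end{Lem}
\begin{proof}
Choose $\omega'=\omega^{(0)}+t\omega^{(1)}+\cdots$ with $d_G\omega'=-\Phi^*\eta_b$. Modulo $t^2$, the right-hand side is $-t\,d\,b(\mu,\xi)=t\,d_G\sigma$. Hence $\omega^{(0)}$ and $\omega^{(1)}-\sigma$ are $d_G$-closed, and
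\[
\omega=\omega'-\omega^{(0)}-t(\omega^{(1)}-\sigma)
\]
satisfies $d_G\omega=-\Phi^*\eta_b$ and $\omega\equiv t\sigma$. The ratio of the top exterior powers of $\omega/t$ and $\sigma$ belongs to $1+tR\lt$. So, after shrinking, $\omega_t$ is non-degenerate for all $t\neq0$.
\end{proof}

\subsection{The obstruction class}

For a ring $\Lambda$, the group $K_1(\Lambda)$ is the abelianization of $GL(\Lambda)=\bigcup_rGL_r(\Lambda)$, and the commutator subgroup is generated by the elementary matrices. We write $K_1$ additively. If $x$ and $y$ are rectangular matrices and $1+xy$ is invertible, then so is $1+yx$, and
\begin{equation}\label{eq-xy}
[1+xy]=[1+yx]\,.
\end{equation}
We refer to \cite[III.1]{We} for these facts.

For a representation $N$ of $G$, consider the finite $R$-algebra $\Lambda(N)=(\End(N)\otimes A)^G$. A unit $\Psi$ of $\Lambda(N)\lt$ is a family of maps to $GL(N)$. Pulling back the $3$-form attached to the trace form, we get
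\[
\eta(\Psi)(\xi)=\tfrac16\tr\big((\Psi^{-1}d\Psi)^3\big)+\tfrac12\tr\big((\Psi^{-1}d\Psi+d\Psi\,\Psi^{-1})\,\xi\big)\,.
\]
Let $c(\Psi)$ be its class in $\Omega^3_G(M)\lt\big/d_G\big(\Omega^2(M)^G\lt\big)$. It is additive for direct sums, and for products by \eqref{eq-PW}. Since $\Mat_r(\Lambda(N))=\Lambda(N^{\oplus r})$, \emph{the class $c$ defines a homomorphism on $K_1(\Lambda(N)\lt)$}.

\begin{Exa}[Twists]\label{ex-twist}
For a representation $E$,
\[
\eta(\Psi\otimes1_E)(\xi)=\dim(E)\,\eta(\Psi)(\xi)+\tr_E(\xi)\tr(\Psi^{-1}d\Psi)\,.
\]
So if the character of $E_+-E_-$ vanishes to second order at $1\in G$, then
$c\big((\Psi\otimes1_{E_+})\oplus(\Psi^{-1}\otimes1_{E_-})\big)=0$.
\end{Exa}

\begin{Exa}[The second Adams operation]\label{ex-adams}
On $\mathfrak{gl}(N)$, the trace form of $S^2N$ minus that of $\wedge^2N$ is four times that of $N$. Hence
$c\big(S^2\Psi\oplus\wedge^2\Psi^{-1}\oplus\Psi^{-4}\big)=0$.
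\end{Exa}

\begin{Exa}[Idempotents]\label{ex-idem}
Let $e\in\Lambda(N)$ be an idempotent, and let $\gamma_e=\tr(e\,de\wedge de)$. The matrix $de$ is off-diagonal with respect to $e$, and $\iota_\xi de=[\xi,e]$. This gives $d\gamma_e=0$ and $\iota_\xi\gamma_e=-d\tr(\xi e)$. In other words, $\tr(\xi e)-\gamma_e$ is a closed equivariant $2$-form.

Take $\Psi=1+te$ and $z=1+t$. Then $\Psi^{-1}d\Psi$ is off-diagonal, so its cube is traceless, and $\Psi^{-1}d\Psi+d\Psi\,\Psi^{-1}=(z-z^{-1})de$. Therefore $\eta(\Psi)=\frac12(z-z^{-1})\,d_G\gamma_e$, and $c(1+te)=0$.
\end{Exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integration of commutator relations}\label{sec2}

\subsection{The integration theorem}

In this section $R$ is any finitely generated commutative $\C$-algebra. Let $B$ and $\Lambda$ be $R$-algebras that are finite as modules, with $B$ commutative. By a \emph{homomorphism of unit groups} $\rho:B^\times\to\Lambda^\times$ we mean a collection of group homomorphisms
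\[
(B\otimes_RS)^\times\longrightarrow(\Lambda\otimes_RS)^\times\,,
\]
natural in the commutative $R$-algebra $S$. Its derivative $d\rho:B\to\Lambda$ is defined by $\rho(1+\epsilon a)=1+\epsilon\,d\rho(a)$, where $\epsilon^2=0$. We write $[\Lambda,\Lambda]$ for the additive span of the commutators.

\begin{Thm}\label{thm-K}
Let $a\in B$, and let $e\in\Lambda$ be an idempotent, possibly zero. Assume that $d\rho(a)-e\in[\Lambda,\Lambda]$. Then there are an integer $n\geq1$ and an element $u\in B\lt$ such that
\[
u\equiv1+nta\pmod{t^2}\qquad\text{and}\qquad[\rho(u)]=n\,[1+te]\ \text{ in }K_1(\Lambda\lt)\,.
\]
\end{Thm}

Modulo a power of $t$, this kind of statement belongs to the comparison between relative $K$-theory and cyclic homology \cite{Go}. The point here is to get a rational function of $t$. We first solve the problem modulo a suitable element of $R$, by induction on the dimension. We then correct the error using a formula found over the fraction field. The way we clear denominators is modelled on the Quillen--Suslin localization arguments \cite{Su}.

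\subsection{Algebras over a field}

\begin{Lem}\label{lem-field}
Let $\Lambda$ be a finite dimensional algebra over a field $k$ of characteristic zero. Let $L$ be its algebraic group of units, and $L'$ the derived group of $L$.
\begin{enumerate}
\item[(a)] For a field extension $k'/k$, an element of $L(k')$ that is trivial in $K_1(\Lambda\otimes k')$ lies in $L'(k')$.
\item[(b)] For a local $k$-algebra $O$ with residue field $k$, every element of $L'(O)$ is torsion in $K_1(\Lambda\otimes O)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose first that $\Lambda$ is split, so that $\Lambda=\prod_i\Mat_{n_i}(k)\oplus J$ with $J$ the radical. The Lie algebra of the connected group $L'$ is $[\Lambda,\Lambda]=\bigoplus_i\mathfrak{sl}_{n_i}\oplus[\Lambda,J]$. Hence
\begin{equation}\label{eq-derived}
L'=\Big(\prod_iSL_{n_i}\Big)\ltimes\exp[\Lambda,J]\,.
\end{equation}

(a) We may assume that $k=k'$ is algebraically closed. Write the element as $\gamma=\gamma_0\exp z$, with $\gamma_0\in\prod_i GL_{n_i}(k)$ and $z\in J$. For some $r$, the matrix $\diag(\gamma,1,\dots,1)$ is a product of commutators in $GL_r(\Lambda)$. By \eqref{eq-derived} for the algebra $\Mat_r(\Lambda)$, the components of $\gamma_0$ have determinant $1$, and $\diag(z,0,\dots,0)\in[\Mat_r(\Lambda),\Mat_r(J)]$. Summing the diagonal entries gives $z\in[\Lambda,J]$.

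(b) Let $k_1/k$ be a finite extension that splits $\Lambda$. The ring $O\otimes k_1$ is local with residue field $k_1$. By the transfer, the kernel of $K_1(\Lambda\otimes O)\to K_1(\Lambda\otimes O\otimes k_1)$ is killed by $[k_1:k]$. So we may assume that $\Lambda$ is split, and we show that both factors of \eqref{eq-derived} then die in $K_1$.

The group $SL_{n_i}(O)$ is generated by elementary matrices. These have the form $1+xy$ with $yx=0$, so they are trivial by \eqref{eq-xy}.

Put $J_O=J\otimes O$. By the Malcev correspondence, the logarithm identifies the abelianization of $1+J_O$ with $J_O/[J_O,J_O]$. Hence $z\mapsto[\exp z]$ is additive on $J_O$. It is also invariant under conjugation by any $w\in\Lambda^\times$, so it kills $[w,z]=w(zw)w^{-1}-zw$. As the units span $\Lambda$, it kills $[\Lambda,J]\otimes O$.
\end{proof}

\subsection{Clearing denominators}

We return to $\rho:B^\times\to\Lambda^\times$, and assume that $R$ is a domain with fraction field $k$. Let $\mathbf B$ and $L$ be the algebraic groups of units of $B_k$ and $\Lambda_k$. Let $\pi:L\to L/L'$ be the abelianization, and let $C\subset L/L'$ be the image of $\pi\rho$.

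\begin{Lem}\label{lem-denom}
There are a non-zero $h\in R$ and an integer $n\geq1$ with the following property. Let $\Psi\in1+th\Lambda\lt$, and assume that $\pi(\Psi)$ lies in $C(k\lt)$ and is congruent to $1$ modulo $t^2$. Then there is $v\in1+t^2B\lt$ such that $[\rho(v)]=n[\Psi]$ in $K_1(\Lambda\lt)$.
\end{Lem}
\begin{proof}
\emph{A universal formula.} The groups $\mathbf B$ and $C$ are connected and commutative, so each is the product of a torus and a vector group. A surjection of vector groups splits, and a surjection of tori splits up to isogeny. Thus there is a homomorphism $s:C\to\mathbf B$ such that $\pi\rho s$ is the $n_1$-th power map, for some $n_1\geq1$.

Let $(O,\mathfrak n)$ be the local ring of the group $\pi^{-1}(C)$ at $1$, and let $X\in L(O)$ be the tautological point. Then $X^{n_1}\rho(s\pi X)^{-1}\in L'(O)$. By Lemma \ref{lem-field}(b), its class is killed by some $n_2\geq1$. Put
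\[
n=n_1n_2\,,\qquad w=(s\pi X)^{n_2}\in\mathbf B(O)\,.
\]
The element $X^n\rho(w)^{-1}$ is trivial in $K_1(\Lambda_k\otimes O)$, so after stabilization it is a product of elementary matrices. Write each of them as a constant elementary matrix times one that is congruent to $1$ modulo $\mathfrak n$. The product of the constant ones is $1$, because $X$ and $w$ are congruent to $1$. Moving them to the right, we are left with a product of constant conjugates of the others. This gives an identity
\begin{equation}\label{eq-univ}
\diag\big(X^n\rho(w)^{-1},1,\dots,1\big)=\prod_j(1+x_jy_jx_j')\,,
\end{equation}
where $y_j\in\Lambda_k\otimes\mathfrak n$, and where $x_j$ is a column and $x'_j$ a row over $\Lambda_k$ with $x_j'x_j=0$.

\medskip

\emph{The choice of $h$.} Let $z_1,\dots,z_m$ be the coordinates of $X-1$ in a basis of $\Lambda_k$, chosen so that the elements of $\Lambda$ have coordinates in $R$. Write $w-1$ and the $y_j$ as linear combinations of elements of $B$ and $\Lambda$, with coefficients in $\mathfrak n$. Each of these finitely many coefficients has the form
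\[
\frac{P(z)}{1+Q(z)}\,,\qquad P,Q\in k[z_1,\dots,z_m]\,,\quad P(0)=Q(0)=0\,.
\]
Let $\delta_0\in R$ be a common denominator for all these polynomials. Choose a non-zero $\delta\in R$ that kills the $R$-torsion of $B$ and of $\Lambda$, and such that $\delta x_j$ and $\delta x'_j$ lift to a column $\tilde x_j$ and a row $\tilde x_j'$ over $\Lambda$. Then the maps
\begin{equation}\label{eq-inj}
\delta\Lambda\lt\longrightarrow\Lambda_k\lt\qquad\text{and}\qquad\delta B\longrightarrow B_k
\end{equation}
are injective, and $\delta\,\tilde x'_j\tilde x_j=0$. We take $h=\delta_0\delta^3$.

\medskip

\emph{Specialization.} An element $\Psi$ as in the statement defines a local homomorphism $O\to k\lt$ that sends $X$ to the image of $\Psi$. It sends each $z_i$ into $thR\lt$, hence each coefficient $P/(1+Q)$ into $t\delta^3R\lt$. So $w$ specializes to the image of some $v\in1+t\delta^3B\lt$, and $y_j$ specializes to the image of $t\delta^3\tilde y_j$ for some $\tilde y_j\in\Lambda\lt$. By \eqref{eq-univ}, the identity
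\[
\diag\big(\Psi^n\rho(v)^{-1},1,\dots,1\big)=\prod_j(1+t\delta\,\tilde x_j\tilde y_j\tilde x_j')
\]
holds over $\Lambda_k\lt$. Both sides are congruent to $1$ modulo $\delta$; for $\rho(v)$ this follows from naturality. By \eqref{eq-inj}, the identity holds over $\Lambda\lt$.

By \eqref{eq-xy}, the $j$-th factor on the right has the same class as $1+t\delta\,\tilde y_j\tilde x'_j\tilde x_j=1$. Hence $[\rho(v)]=n[\Psi]$. Finally, the image of $v$ in $B_k\lt$ is $(s\pi\Psi)^{n_2}$, which is $1$ modulo $t^2$. The coefficient of $t$ in $v$ lies in $\delta B$, so it vanishes by \eqref{eq-inj}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-K}}

We use induction on the Krull dimension of $R$, starting with the trivial case $R=0$. By Noether normalization, $R$ is finite over a polynomial ring $R_0$ of the same dimension. We have $R\otimes_{R_0}R_0\lt=R\lt$, since $t$ is in the Jacobson radical of the left-hand side. We may therefore view all the data over $R_0$, and assume that $R$ is a domain.

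Let $h$ and $n$ be given by Lemma \ref{lem-denom}. We apply the induction hypothesis to $R/h$ and lift the solution. This gives $n'\geq1$ and $u_0\in B\lt$, with $u_0\equiv1+n'ta\pmod{t^2}$, such that
\[
\Theta=\rho(u_0)(1+te)^{-n'}
\]
is trivial in $K_1(\Lambda\lt/h)$. So $\diag(\Theta,1,\dots,1)$ is congruent modulo $h$ to a product $\varepsilon(t)$ of elementary matrices over $\Lambda\lt$. As $\Theta\equiv1\pmod t$, we have $\varepsilon(0)\equiv1\pmod h$. The matrix
\[
\diag(\Theta,1,\dots,1)\,\varepsilon(0)\,\varepsilon(t)^{-1}
\]
is then congruent to $1$ modulo $t$ and modulo $h$. It is congruent to $1$ modulo $th$, because $t$ is not a zero divisor in $\Lambda\lt/h=(\Lambda/h)\lt$. Elementary operations turn it into a diagonal matrix with entries in $1+th\Lambda\lt$. The product $\Psi$ of these entries satisfies
\[
\Psi\in1+th\Lambda\lt\,,\qquad[\Psi]=[\Theta]\,.
\]

We check the other hypotheses of Lemma \ref{lem-denom}. Lemma \ref{lem-field}(a), applied to $k'=k(t)$, gives $\pi(\Psi)=\pi(\Theta)$. The homomorphism $\mathbb G_m\to L/L'$ given by $z\mapsto\pi(1+(z-1)e)$ has derivative $d\pi(e)=d\pi(d\rho(a))$. This is tangent to $C$, so the homomorphism lands in $C$. Hence $\pi(\Theta)\in C(k\lt)$. Moreover $\Theta\equiv1+n't(d\rho(a)-e)$, so $\pi(\Theta)\equiv1$ modulo $t^2$.

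Let $v$ be given by Lemma \ref{lem-denom}, and put $u=u_0^nv^{-1}$. Then $u\equiv1+nn'ta\pmod{t^2}$, and
\[
[\rho(u)]=n[\rho(u_0)]-n[\Theta]=nn'\,[1+te]\,.
\]
This proves the theorem.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moment maps and commutators}\label{sec3}

Again $M$ is a smooth connected affine $G$-variety, $A=\cO(M)$ and $R=A^G$. Contraction defines an $R$-linear map
\[
\iota:\Omega^1(M)^G\longrightarrow(\g^*\otimes A)^G\,,\qquad\alpha\longmapsto(\xi\mapsto\iota_\xi\alpha)\,.
\]

\subsection{Trace functions}

Let $\cF=\cO(G\times M)^G$, where $G$ acts on itself by conjugation. An element $\lambda\in\Lambda(N)$ has a \emph{trace function}
\[
\tau(\lambda)\in\cF\,,\qquad\tau(\lambda)(g,x)=\tr_N\big(g\,\lambda(x)\big)\,.
\]
By the Peter--Weyl theorem, $\tau$ identifies $\cF$ with the sum of the $\Lambda(N)$ over all irreducible $N$. Let $\cI\subset\cF$ be the invariant part of the ideal of the subscheme $\{(g,x):gx=x\}$. If $\phi:M\to E$ is an equivariant closed embedding in a representation, then $\cI$ consists of the functions
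\begin{equation}\label{eq-I}
\big\langle P(g,x),\,g\phi(x)-\phi(x)\big\rangle\,,\qquad P:G\times M\to E^*\ \text{ equivariant}\,.
\end{equation}
The next lemma is an elementary form of the description of equivariant Hochschild homology by the inertia scheme (compare \cite{BG}).

\begin{Lem}\label{lem-comm}
If $\lambda\in\Lambda(N)$ and $\tau(\lambda)\in\cI$, then $\lambda\oplus0$ is a sum of commutators in $\Lambda(N\oplus N')$ for some representation $N'$.
\end{Lem}
\begin{proof}
Write $\tau(\lambda)$ as in \eqref{eq-I}. By Peter--Weyl, there are a representation $N_1$ and an equivariant map $y:M\to\Hom(N_1\otimes E,N_1)$ such that
\[
\langle P(g,x),v\rangle=\tr_{N_1}\big(g\circ y(x)\circ(1\otimes v)\big)\qquad\text{for }v\in E\,.
\]
Let $a=1\otimes\phi:M\to\Hom(N_1,N_1\otimes E)$. Then $\tau(ya)=\langle P,\phi\rangle$ and $\tau(ay)=\langle P,g\phi\rangle$. So the commutator $[a,y]\in\Lambda(N_1\oplus(N_1\otimes E))$ has the same trace function as $\lambda$. After enlarging $N$ and subtracting it, we may assume that $\tau(\lambda)=0$.

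Write $N=\bigoplus_jN_j\otimes\C^{m_j}$ with the $N_j$ irreducible and distinct. Modulo commutators with the matrix units of $\End_G(N)\subset\Lambda(N)$, the element $\lambda$ equals $\bigoplus_j\lambda_j\otimes E_{11}$. Here $\lambda_j\in\Lambda(N_j)$ is the partial trace of its $j$-th diagonal block. Then $\sum_j\tau(\lambda_j)=\tau(\lambda)=0$, so every $\lambda_j$ is zero.
\end{proof}

\subsection{Null data}

\begin{Def}
A \emph{null datum} consists of a representation $N$, a finite commutative $R$-algebra $B$, an element $a\in B$, and a homomorphism of unit groups $\rho:B^\times\to\Lambda(N)^\times$, such that $c(\rho(u))=0$ for all $u\in B\lt^\times$. Let $\cN\subset\cF$ be the set of the functions $\tau(d\rho(a))$ obtained from null data.
\end{Def}

We can take direct sums of null data, and replace $a$ by $-a$. So $\cN$ is an additive subgroup. For $F\in\cF$, define $\psi F\in\cF$ and $DF\in(\g^*\otimes A)^G$ by
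\[
(\psi F)(g,x)=F(g^2,x)\,,\qquad(DF)(\xi)(x)=\tfrac d{ds}\big|_{s=0}F(\exp s\xi,x)\,.
\]
Note that $D\tau(\lambda)(\xi)=\tr(\xi\lambda)$. For a representation $E$, put $\kappa_E(g)=(\tr_E(g)-\dim E)^2$.

\begin{Lem}\label{lem-null}
The group $\cN$ contains $(\psi-2)\cF$, and $\kappa_E\cF$ for every $E$.
\end{Lem}
\begin{proof}
Any element of $\cF$ is $\tau(a)$ for some $N$ and some $a\in\Lambda(N)$. Take $B=R[a]\subset\Lambda(N)$.

The function $\kappa_E$ is the character of a virtual representation $E_+-E_-$, and it vanishes to second order at $1$. By Example \ref{ex-twist}, the homomorphism $\rho(u)=(u\otimes1_{E_+})\oplus(u^{-1}\otimes1_{E_-})$ gives a null datum. For it, $\tau(d\rho(a))=\kappa_E\tau(a)$.

By Example \ref{ex-adams}, $\rho(u)=S^2u\oplus\wedge^2u^{-1}\oplus u^{-4}$ also gives a null datum. If $\mathrm{sw}$ is the flip of $N\otimes N$, then
\[
\tau(d\rho(a))=\tr\big(\mathrm{sw}\circ(g\otimes g)(a\otimes1+1\otimes a)\big)-4\tr(ga)=2\tr(g^2a)-4\tr(ga)=2(\psi-2)\tau(a)\,.\qedhere
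\]
\end{proof}

\begin{Prop}\label{prop-linear}
Let $F\in\cF$. If $DF$ is in the image of $\iota$, then $F\in\cN+\cI$.
\end{Prop}
\begin{proof}
Every invariant $1$-form is $\alpha=\langle P,d\phi\rangle$ for an equivariant map $P:M\to E^*$, and then $\iota(\alpha)=D\langle P,g\phi-\phi\rangle$. Subtracting an element of $\cI$, we may assume that $DF=0$. On $R\subset\cF$ we have $\psi-2=-1$, so $R\subset\cN$. Hence we may also assume that $F(1,-)=0$.

Let $\cF_p$ be the ideal of functions in $\cF$ that vanish to order $p$ along $\{1\}\times M$. We have reduced to $F\in\cF_2$. The operator $\psi$ acts on $\cF_p/\cF_{p+1}$ by $2^p$, so $\psi-2$ is invertible there for $p\geq2$. By Lemma \ref{lem-null}, $\cF_2\subset\cN+\cF_p$ for all $p$. It is now enough to show that, for large $p$, the ideal $\cF_p$ is contained in
\[
\mathfrak q=\cI+\sum_E\kappa_E\cF\,.
\]

The ideal $\mathfrak q$ is the invariant part of a $G$-stable ideal of $\cO(G\times M)$ whose zero set is
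\[
Z=\{(g,x):gx=x\text{ and }g\text{ is unipotent}\}\,.
\]
If $(g,x)\in Z$ has a closed orbit, its stabilizer is reductive, by Matsushima's theorem. It contains $g$ as a central unipotent element, so $g=1$. Thus the elements of $\cF_1$ vanish on the closed orbits of $Z$, hence on $Z$. By the Nullstellensatz, and since $\cF$ is noetherian, $(\cF_1)^r\subset\mathfrak q$ for some $r$.

Finally, $\bigoplus_p\cF_p$ is the ring of invariants of a Rees algebra, so it is finitely generated. If its generators have degree at most $m$, then $\cF_{mr}\subset(\cF_1)^r\subset\mathfrak q$.
\end{proof}

\subsection{The contribution of line bundles}

If $\sigma$ has an invariant primitive, as for cotangent bundles and representations, then the corresponding moment map is in the image of $\iota$. In general there is a correction, which comes from equivariant line bundles.

\begin{Prop}\label{prop-hodge}
Let $\sigma+m$ be a closed equivariant $2$-form on $M$, with $m\in(\g^*\otimes A)^G$. There are an invariant $1$-form $\alpha$, finitely many idempotents $e_j\in\Lambda(N_j)$, and numbers $c_j\in\C$, such that
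\[
m(\xi)=\iota_\xi\alpha+\sum_jc_j\tr(\xi e_j)\,.
\]
\end{Prop}
\begin{proof}
\emph{Step 1.} Let $x$ be a point with closed orbit. Let $T_x$ be a maximal torus of its reductive stabilizer $G_x$, and consider the restriction
\[
r_x:H^2_G(M,\Q)\longrightarrow H^2(BT_x,\Q)\,.
\]
With complex coefficients the target is $\ft_x^*$, and the class of $\sigma+m$ is sent to $m(x)|_{\ft_x}$. The first Chern class of an equivariant line bundle is sent to its weight at $x$, up to a universal non-zero factor. As $H^2_G(M,\Q)$ is finite dimensional, there is a finite direct sum $r$ of maps $r_x$ whose kernel is the intersection of all the $\ker r_x$.

We claim that the image of $r$ is spanned by first Chern classes. Following \cite{EG}, take a smooth quasi-projective approximation $M'$ of the Borel construction, with $H^2(M')=H_G^2(M)$ and $\mathrm{Pic}(M')=\mathrm{Pic}^G(M)$. Let $\overline{M'}$ be a smooth projective compactification. By \cite{De}, $r$ is a morphism of mixed Hodge structures whose target is pure of type $(1,1)$, and $W_2H^2(M')$ is the image of $H^2(\overline{M'})$. By strictness, $H^2(\overline{M'},\Q)$ surjects onto the image of $r$. Polarizable Hodge structures are semisimple, so the rational $(1,1)$-classes already surject onto it. The claim follows from the Lefschetz $(1,1)$-theorem.

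Since $M$ is affine and $G$ is reductive, an equivariant line bundle is the image of an idempotent $e\in\Lambda(N)$ for some $N$. Its weight at $x$ is $\xi\mapsto\tr(\xi e(x))$. We may therefore subtract from $\sigma+m$ a linear combination of the closed forms $\tr(\xi e)-\gamma_e$ of Example \ref{ex-idem}, and assume that $m(x)|_{\ft_x}=0$ for every $x$ with closed orbit. As $m(x)$ is $G_x$-invariant, it then vanishes on the reductive Lie algebra $\g_x$.

\medskip

\emph{Step 2.} We show that $m$ is now in the image of $\iota$. This is a map of finite $R$-modules, so we can check this after completing at each maximal ideal of $R$. Let $Gx$ be the corresponding closed orbit, and $N_x$ its normal space at $x$. By Luna's slice theorem \cite{Lu}, the completed modules of equivariant forms, with the operations $d$ and $\iota_\xi$, are those of the vector bundle $G\times^{G_x}N_x$ along its zero section. They are the products of their homogeneous components for the Euler vector field $\mathsf E$ of this bundle.

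Write $\sigma=\sum_w\sigma_w$ and $m=\sum_wm_w$ accordingly. Then $\iota_\xi\sigma_w=dm_w(\xi)$. For $w>0$ we get
\[
m_w(\xi)=\tfrac1w\,\iota_{\mathsf E}\,dm_w(\xi)=\iota_\xi\big(-\tfrac1w\,\iota_{\mathsf E}\sigma_w\big)\,.
\]
The component $m_0$ is pulled back from $G/G_x$. By Step 1, $m(x)$ is a $G_x$-invariant linear form on $\g/\g_x$. It defines an invariant $1$-form on $G/G_x$ whose contraction is $m_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of multiplicative deformations}\label{sec4}

\subsection{Proof of Theorem \ref{thmA}}

To obtain maps with values in $G$, rather than in a general linear group, we use regular centralizers. Let $W$ be the Weyl group and $\mathfrak c=\ft/W=\g\git G$. Let $\mathbf T$ be the Weil restriction of $T\times\ft$ along the finite flat map $\ft\to\mathfrak c$, with the diagonal action of $W$. We need the following result of Donagi--Gaitsgory \cite{DG} and Ng\^o \cite[\S2.1 and \S2.4]{Ng}:
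\begin{quote}
There are an open subgroup scheme $\mathbf J\subset\mathbf T^W$ and a $G$-equivariant homomorphism $\mathbf J\times_{\mathfrak c}\g\to G\times\g$ of group schemes over $\g$ which, over a regular element $x\in\ft$, is the evaluation at $x$.
\end{quote}

\begin{Lem}\label{lem-centralizer}
Let $\nu:M\to\g$ be equivariant. There are a finite commutative $R$-algebra $B_0$, an element $a_0\in B_0$, and homomorphisms
\[
j:(B_0\otimes_RS)^\times\longrightarrow\big\{\text{equivariant maps }\Spec(A\otimes_RS)\to G\big\}\,,
\]
natural in the commutative $R$-algebra $S$, such that $dj(a_0)=\nu$.
\end{Lem}
\begin{proof}
The fibres of $\mathbf T$ are connected, so the norm $\mathbf T\to\mathbf T^W$, $u\mapsto\prod_ww(u)$, lands in $\mathbf J$. We get an equivariant homomorphism $\mathbf T\times_{\mathfrak c}\g\to G\times\g$. Its derivative sends the section $|W|^{-1}\mathrm{id}_\ft\in\ft\otimes\cO(\ft)$ of $\mathrm{Lie}(\mathbf T)$ to the tautological section $x\mapsto x$. Indeed this holds over the regular elements of $\ft$, hence everywhere by equivariance and density.

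Now pull back along $\nu$, which makes $R$ an $\cO(\mathfrak c)$-algebra. After choosing $T\simeq\mathbb G_m^\ell$, we have $\mathbf T(S)=(B_0\otimes_RS)^\times$ with $B_0=(R\otimes_{\cO(\mathfrak c)}\cO(\ft))^\ell$.
\end{proof}

\begin{Prop}\label{prop-main}
Assume that $b$ is rational. Let $\nu:M\to\g$ be an equivariant map such that $b(\nu,\xi)=\iota_\xi\alpha+\tr(\xi e)$, for an invariant $1$-form $\alpha$ and an idempotent $e\in\Lambda(N_e)$. Then there is an exact family $\Phi\equiv1+t\nu\pmod{t^2}$.
\end{Prop}
\begin{proof}
The rational $W$-invariant quadratic forms on $\ft$ are spanned over $\Q$ by the sums $\sum_w(w\chi)^2$, for $\chi$ a character of $T$. These are trace forms of virtual representations. So a positive multiple of $b$ is $\tr_{E_+}-\tr_{E_-}$, for two representations $E_\pm$. Multiplying $b$ by a constant and dividing $\nu$ by the same constant changes neither the hypothesis nor, up to rescaling $t$, the conclusion. We may thus assume that $b=\tr_{E_+}-\tr_{E_-}$.

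Take $(B_0,a_0,j)$ from Lemma \ref{lem-centralizer}, and put $\rho_0(u)=j(u)|_{E_+}\oplus j(u)^{-1}|_{E_-}$. Then $c(\rho_0(u))$ is the class of $j(u)^*\eta_b$. Moreover $D\tau(d\rho_0(a_0))=b(\nu,-)$, so the function
\[
F=\tau(e)-\tau(d\rho_0(a_0))
\]
satisfies $DF=-\iota(\alpha)$. By Proposition \ref{prop-linear}, there is a null datum $(N_1,B_1,a_1,\rho_1)$ with $F-\tau(d\rho_1(a_1))\in\cI$.

Let $B=B_0\times B_1$ and $a=(a_0,a_1)$. Let
\[
N=(E_+\oplus E_-)\oplus N_1\oplus N_e\oplus N'\,,\qquad\rho=\rho_0\oplus\rho_1\oplus1\oplus1\,,
\]
and extend $e$ by zero to $N$. Then $\tau(d\rho(a)-e)\in\cI$. By Lemma \ref{lem-comm}, we can choose $N'$ so that $d\rho(a)-e\in[\Lambda(N),\Lambda(N)]$.

Theorem \ref{thm-K} gives $u=(u_0,u_1)\equiv1+nta$ with $[\rho(u)]=n[1+te]$. Applying $c$, we get
\[
c(\rho_0(u_0))+c(\rho_1(u_1))=n\,c(1+te)\,.
\]
The second term is zero by the definition of a null datum. The right-hand side is zero by Example \ref{ex-idem}. So the family $j(u_0)\equiv1+nt\nu$ is exact, and it remains to replace $t$ by $t/n$.
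\end{proof}

\begin{Thm}\label{thm-main}
If $b$ is rational, every smooth affine Hamiltonian $G$-variety $(M,\sigma,\mu)$ has a multiplicative deformation.
\end{Thm}
\begin{proof}
We may assume that $M$ is connected. Apply Proposition \ref{prop-hodge} to $\sigma+b(\mu,-)$. As $b$ is non-degenerate, we can write $\mu=\nu_0+\sum_jc_j\nu_j$, where $b(\nu_0,\xi)=\iota_\xi\alpha$ and $b(\nu_j,\xi)=\tr(\xi e_j)$. Proposition \ref{prop-main} gives exact families $\Phi_j\equiv1+t\nu_j$ for all $j\geq0$. Then
\[
\Phi(t)=\Phi_0(t)\prod_{j\geq1}\Phi_j(c_jt)
\]
is exact and congruent to $1+t\mu$ modulo $t^2$. We conclude by Lemma \ref{lem-exact}.
\end{proof}

\subsection{Symplectic representations}

We now allow $b$ to be arbitrary. A symplectic representation $(V,\sigma)$ is equipped with its quadratic moment map.

\begin{Thm}\label{thm-linear}
The following are equivalent:
\begin{enumerate}
\item[(a)] $V$ has a multiplicative deformation;
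\item[(a$'$)] for some $f\in\cO(V)^G$ with $f(0)\neq0$, the open set $V_f=\{f\neq0\}$ has a quasi-Hamiltonian structure with $\Phi(0)=1$ and $\omega(0)=\sigma$;
\item[(b)] there is a quasi-Hamiltonian $G$-variety $M$ with a fixed point $x$ such that $(T_xM,\omega_x)\simeq(V,\sigma)$;
\item[(c)] for every weight $\chi$ of $V$, the vector $\chi^\sharp$ is a complex multiple of an element of $\ft_\Q$.
\end{enumerate}
\end{Thm}
\begin{proof}
\emph{(a) implies (a$'$).} Take a small $t\neq0$, so that $0\in V_t$ and $\omega_t(0)$ is non-degenerate. The element $\Phi_t(0)$ is central, and we may multiply $\Phi_t$ by its inverse. Write $\omega_t(0)=\sigma(P-,-)$, where $P$ is equivariant and $\sigma$-self-adjoint. A square root of $P$ that is a polynomial in $P$ gives an equivariant linear change of coordinates taking $\omega_t(0)$ to $\sigma$.

It is clear that (a$'$) implies (b).

\medskip

\emph{(b) implies (c).} Let $\chi\neq0$ be a weight of $V$. Let $S\subset T$ be the identity component of its kernel, with Lie algebra $\mathfrak s$, and let $Z$ be the centralizer of $S$ in $G$. Let $Y$ be the component of $M^S$ through $x$. It is smooth and $T$-stable, $T_xY=V^S$, and $\Phi(Y)\subset Z$.

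Let $\Gamma\subset X^*(Z)$ be the group of characters that are constant on $\Phi(Y)$. The map
\[
d\log:(\cO(Y)^\times/\C^\times)\otimes_{\mathbb Z}\C\longrightarrow\Omega^1(Y)
\]
is injective, as one sees by taking residues on a normal compactification. So the kernel of $X^*(Z)\otimes\C\to\Omega^1(Y)$, $\lambda\mapsto d\log(\lambda\circ\Phi)$, is $\Gamma\otimes\C$.

For $\xi\in\mathfrak s$, the linear form $b(\xi,-)$ on $\mathrm{Lie}(Z)$ belongs to $X^*(Z)\otimes\C$. The vector field $\xi_M$ vanishes on $Y$, so \eqref{eq-mom} shows that this form lies in the above kernel. Restricting to $\ft$, we find that $\Gamma\otimes\C\subset\ft^*$ contains the hyperplane $b(\mathfrak s,-)$, which is the annihilator of $\chi^\sharp$. If the two are equal, this hyperplane is rational, and so is the line $\C\chi^\sharp$.

Otherwise $\Gamma\otimes\C=\ft^*$. Then $Z=T$ and $\Phi$ is constant on $Y$, so $\iota_\xi\omega|_Y=0$ for all $\xi\in\ft$. But $\omega|_Y$ is non-degenerate near $x$, because $V^S$ is a symplectic subspace. So $T$ acts trivially on $V^S$. This is absurd, since $V^S$ contains the weight $\chi$.

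\medskip

\emph{(c) implies (a).} The space $V$ is an orthogonal sum of symplectic representations of the form $N$ or $N\oplus N^*$, with $N$ irreducible. Products of exact families are exact, so by Lemma \ref{lem-exact} it is enough to find an exact family $\Phi\equiv1+t\mu$ when $V$ is one of these summands.

Write $\g=\mathfrak z\oplus\bigoplus_i\g_i$, with $\mathfrak z$ the centre and $\g_i$ simple. Let $\chi=\zeta+\sum_i\chi_i$ be the highest weight of $N$, and $I=\{i:\chi_i\neq0\}$. Rescaling $b$ and $\sigma$ together, we may assume that $\chi^\sharp\in\ft_\Q$. Then $\zeta^\sharp$ and the $\chi_i^\sharp$ are rational. In particular $b$ is rational on $\g_i$ for $i\in I$. Consider the ideals
\[
\mathfrak a=\C\zeta^\sharp\oplus\bigoplus_{i\in I}\g_i\,,\qquad\mathfrak k=\ker(\zeta)\oplus\bigoplus_{i\notin I}\g_i\,.
\]

There is a rational non-degenerate invariant form $b'$ that agrees with $b$ on $\mathfrak a\times\g$. Only the centre needs comment, when $\zeta\neq0$. If $\zeta(\zeta^\sharp)\neq0$, make $\zeta^\sharp$ orthogonal to $\ker\zeta$, with square $\zeta(\zeta^\sharp)$. Otherwise, make $\zeta^\sharp$ and a rational vector $w$ with $\zeta(w)=1$ a hyperbolic pair, orthogonal to a rational complement of $\zeta^\sharp$ in $\ker\zeta$. In both cases, take any rational non-degenerate form on the remaining summand.

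For both $b$ and $b'$, the orthogonal of $\mathfrak k$ is $\mathfrak a$. As $\mathfrak k$ acts trivially on $V$, the moment map takes values in $\mathfrak a$ and is the same for both forms. Theorem \ref{thm-main} gives a multiplicative deformation $(\omega,\Phi)$ for $b'$. Apply \eqref{eq-mom} to $\xi\in\mathfrak k$. The operator $1+\Ad_{\Phi^{-1}}$ is congruent to $2$ modulo $t$, so it is invertible on $\mathfrak k$. Hence $\Phi^*\theta$ and $\Phi^*\bar\theta$ take values in $\mathfrak a$. It follows that $\Phi^*\eta_b=\Phi^*\eta_{b'}$, and $\Phi$ is exact for $b$.
\end{proof}

\subsection{Restriction to subgroups}

Let $\varphi:H\to G$ be a morphism of connected reductive groups. Let $b_H$ and $b_G$ be rational non-degenerate invariant forms, and let $\varphi^\top:\g\to\mathfrak h$ be the adjoint of $d\varphi$.

\begin{Thm}\label{thm-res}
There are an $H$-stable affine open neighbourhood $U$ of $0$ in $\g$, an $H$-invariant $2$-form $\varpi$ on $U$, and $H$-equivariant maps $q:U\to G$ and $p:U\to H$, such that:
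\begin{enumerate}
\item[(a)] $q$ is \'etale, $q(0)=1$, $p(0)=1$, and $dp_0=\varphi^\top\circ dq_0$;
\item[(b)] for every quasi-Hamiltonian $G$-variety $(M,\omega,\Phi)$, the triple $(M\times_GU,\omega+\varpi,p)$ is a quasi-Hamiltonian $H$-variety.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $G\times H$ act on $T^*G=G\times\g$ by $(g',h)(g,X)=(g'g\varphi(h)^{-1},\Ad_{\varphi(h)}X)$. We use the symplectic form $d\,b_G(X,\theta)$ and the rational form $(-b_G)\oplus b_H$. The moment map is then $(\Ad_gX,\varphi^\top X)$.

Take a multiplicative deformation, by Theorem \ref{thm-main}, and restrict it to $\{1\}\times\g$. This subvariety is stable under the graph of $\varphi$. For a fixed small $t\neq0$ we obtain $U$, $q$, $p$ and $\varpi$, with
\begin{equation}\label{eq-res}
d_H\varpi=q^*\eta_{b_G}-p^*\eta_{b_H}\,.
\end{equation}
Since $q(X)=1+tX+O(t^2)$, the map $q$ is \'etale at $0$. The elements $q(0)$ and $p(0)$ are fixed by $H$. By \eqref{eq-PW}, we can multiply $q$ and $p$ by their inverses without changing \eqref{eq-res}. The $1$-form part of \eqref{eq-res} at the fixed point $0$ then reads $dp_0=\varphi^\top dq_0$. After shrinking $U$, this proves (a).

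For (b), equation \eqref{eq-res} gives $d_H(\omega+\varpi)=-p^*\eta_{b_H}$. It remains to make $\omega+\varpi$ non-degenerate. Identify $T_XU$ with $T_{q(X)}G$, and consider the pairing
\[
T_XU\times\g\longrightarrow\C\,,\qquad(w,\xi)\longmapsto\tfrac12\,b_G\big((\theta+\bar\theta)(w),\xi\big)+\varpi(\xi_G,w)\,.
\]
It does not depend on $M$, and it is perfect at $X=0$. Shrink $U$ so that it is perfect everywhere, and so that $1+\Ad_q$ is invertible. These conditions are $H$-stable, so this can be done by inverting an invariant function.

Let $v$ be in the kernel of $\omega+\varpi$. View it as a tangent vector of $M$, and put $w=d\Phi(v)$. By \eqref{eq-mom}, the above pairing sends $(w,\xi)$ to $(\omega+\varpi)(\xi_M,v)=0$, for all $\xi\in\g$. Hence $w=0$, and then $v\in\ker\omega$. This kernel is zero, because $1+\Ad_\Phi$ is invertible at the point considered.
\end{proof}

\begin{Rem}
A quasi-Hamiltonian $G$-variety can be viewed as a Lagrangian morphism to the $1$-shifted symplectic stack $G/G$ \cite{Ca,Sa}. In that language, the operation in (b) is composition with the correspondence $G/G\leftarrow U/H\to H/H$. It plays the role that $\g^*/G\leftarrow\g^*/H\to\mathfrak h^*/H$ plays for ordinary moment maps.
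\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec5}

\subsection{Multiplicative Higgs branches}

The Higgs branch of a symplectic representation $V$ is $\mu^{-1}(0)\git G$. Given a structure on $V_f$ as in Theorem \ref{thm-linear}(a$'$), we call $\Phi^{-1}(1)\git G$ a \emph{multiplicative Higgs branch}. Such a structure exists for every $V$ once $b$ is chosen rational. Let $\widehat R$ be the completion of $R=\cO(V)^G$ at the origin.

\begin{Cor}\label{cor-higgs}
There is a $G$-equivariant automorphism of $\Spec(\cO(V)\otimes_R\widehat R)$ that takes the subscheme $\mu^{-1}(0)$ to the subscheme $\Phi^{-1}(1)$. In particular, the additive and multiplicative Higgs branches have isomorphic complete local rings at the origin.
\end{Cor}
\begin{proof}
We work with formal power series at $0$. By \cite[\S3.3]{AMM}, subtracting from $\omega$ the pullback by $\log\Phi$ of a universal $2$-form on $\g$ gives a closed invariant $2$-form with moment map $\log\Phi$. Its value at $0$ is $\sigma$, since $d\Phi_0=0$ by \eqref{eq-mom}. The formal equivariant Darboux theorem gives an equivariant automorphism of $\C[[V]]$ that takes this form to $\sigma$. It takes $\log\Phi$ to $\mu$, as both moment maps vanish at $0$.

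The isotypic components of $\cO(V)$ are finite graded $R$-modules. So $\cO(V)\otimes_R\widehat R$ is the subring of $G$-finite vectors of $\C[[V]]$, and the automorphism preserves it. In a faithful representation, $\Phi-1$ is the product of $\log\Phi$ and an invertible equivariant formal matrix. Hence the entries of $\Phi-1$ and of $\log\Phi$ generate the same ideal in this subring.
\end{proof}

\subsection{The rationality condition}

If $G$ is simple, condition (c) of Theorem \ref{thm-linear} always holds. For instance, binary forms of any odd degree, and $T^*N$ for any representation $N$ of $E_8$, have multiplicative deformations.

Take now $G=SL_2\times SL_2\times SL_2$ and $V=\C^2\otimes\C^2\otimes\C^2$, with $b=k_1\tr\oplus k_2\tr\oplus k_3\tr$ and $k_i\in\C^\times$. In the basis of coroots, the vectors $\chi^\sharp$ are $\frac12(\pm k_1^{-1},\pm k_2^{-1},\pm k_3^{-1})$. So $V$ has a multiplicative deformation if and only if all the ratios $k_i/k_j$ are rational. In particular, the hypothesis on $b$ cannot be dropped from Theorem \ref{thmA}.

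\subsection{The divisor that has to be removed}

Let $G=\mathbb G_m$ act on $\C^2$ with weights $1$ and $-1$, and take $b(\xi,\xi')=\xi\xi'$, $\sigma=dx\wedge dy$ and $\mu=xy$. Then
\[
\Phi_t=1+txy\,,\qquad\omega_t=\frac{t\,dx\wedge dy}{1+txy}
\]
is a multiplicative deformation. Its fibre at $t=1$ is Van den Bergh's space.

In general one cannot avoid removing a divisor. Suppose that Theorem \ref{thm-linear}(a$'$) holds with $f=1$. In the proof that (b) implies (c), the variety $Y=V^S$ then has only constant units, so $\Gamma=X^*(Z)$. We saw that $\Gamma\otimes\C\neq\ft^*$, hence $Z\neq T$. Thus every non-zero weight of $V$ must be proportional to a root.

\end{document}
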